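\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\title{Overlays of rigid curves and infinite staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cristofaro-Gardiner, Magill, and McDuff asked whether a convex toric domain with an infinite weight expansion can have an infinite staircase in its ellipsoid embedding function. We show that it can. One such expansion is $(2;5^{-1},5^{-3},5^{-7},5^{-15},\dots)$. The domain can be chosen with $C^1$ boundary, whereas only three domains with smooth boundary have a staircase. We also decide when an irrational, unobstructed accumulation point forces a staircase for a closed toric four-manifold, as Magill, Pires, and Weiler expected it always would. It does when the second Betti number is at most two, and there is a counterexample for every larger value. The proofs carry the overlay and regeneration of rigid honeycombs, due to Bercovici and Li, over to rational curves with a cusp at the node of a plane cubic.
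\end{abstract}

\maketitle

\section{Introduction}

Infinite staircases were discovered by McDuff and Schlenk \cite{MS} when they determined which four-dimensional ellipsoids embed symplectically into a ball. Many other targets with a staircase have been found since \cite{U,CV,CHMP,BHM,MM,MMW}. It was shown in \cite{CHMP} that the steps can only accumulate at one point $a_0$, determined by the volume and the perimeter of the target. Moreover, $a_0$ must be \emph{unobstructed}, in the sense that volume is the only constraint there.

This theorem was extended in \cite{CMM} to convex toric domains whose weight expansion is infinite. That paper also shows that, up to scaling, the only smooth convex toric domains with a staircase are three ellipsoids, and it constructs staircases with finite weight expansions of arbitrarily large length. For one-point blowups of $\CP^2$, the classification was completed in \cite{MPW}: there is a staircase exactly when $a_0$ is irrational and unobstructed.

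We settle two questions that come out of this work.
\begin{enumerate}
\item[(a)] Can a convex toric domain with an infinite weight expansion have an infinite staircase? This is \cite[Question 1.3.1]{CMM}.
\item[(b)] Must a closed toric four-manifold have a staircase if $a_0$ is irrational and unobstructed? A positive answer is predicted in \cite[Remark 1.2.2 and Section 1.3]{MPW}.
\end{enumerate}
The answer to (a) is yes (Theorem \ref{thm:infinite} and Example \ref{ex:main}). The examples are explicit, and they can be given $C^1$ boundary and chosen arbitrarily close to a ball (Corollary \ref{cor:dense}). The classification of smooth domains therefore fails in class $C^1$. The answer to (b) is yes when $b_2\le2$ and no for every $b_2\ge3$ (Corollary \ref{cor:b}). In the positive part, the new case is $S^2\times S^2$. We also prove a substitute for (b) that holds for all convex toric domains: immediately to the left of an unobstructed $a_0$, the embedding function either is constant or has infinitely many peaks (Theorem \ref{thm:left}).

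The method comes from the enumeration of rigid tree honeycombs by Bercovici and Li \cite{BL}. They use a nonsymmetric bilinear form $\Sigma$ for which each rigid tree honeycomb has self-pairing $-1$. When $\Sigma$ vanishes in one order on two such honeycombs, their \emph{overlay} produces a third one. \emph{Regeneration} then produces an infinite sequence, governed by the recurrence $r_{k+1}=\sigma r_k-r_{k-1}$ \cite[Theorems 4.11 and 6.2]{BL}. A related construction multiplies a honeycomb by one of its own exit multiplicities and creates a new exit of multiplicity one \cite[Proposition 4.4]{BL}. We prove counterparts of these facts for curves. Iterating the last construction answers (a). Regenerating between two fixed curves gives the counterexamples for (b). No result about honeycombs is needed in the proofs.

Several ingredients have antecedents in symplectic and algebraic geometry. Our rigid curves represent the \emph{perfect classes} of \cite{MS,BHM}. For one-point blowups, recurrences and mutations of perfect classes were developed in \cite{MM,MMW}. The relation between staircases and cuspidal curves at the node of an anticanonical curve is due to McDuff and Siegel \cite{MSi}, building on Orevkov \cite{O}; see also \cite{E}. The ruling in the proof of Theorem \ref{thm:overlay} is the one behind the elementary transformations of \cite{GHK}. Related work using almost toric diagrams can be found in \cite{M1,M2}.

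Section \ref{sec:weights} collects the known results that we use. Section \ref{sec:patterns} introduces rigid patterns and the form $\Sigma$, and relates them to the embedding function. Overlays are constructed in Section \ref{sec:overlays}. Question (a) is treated in Section \ref{sec:infinite} and question (b) in Section \ref{sec:acc}.

\section{Weights and staircases}\label{sec:weights}

By a \emph{region} we mean a compact convex set $\Omega\subset\mathbb R_{\ge0}^2$ that contains a neighborhood of the origin in the quadrant. The \emph{convex toric domain} $X_\Omega$ is its preimage under $(\zeta_1,\zeta_2)\mapsto(\pi|\zeta_1|^2,\pi|\zeta_2|^2)$. The triangle with legs $1$ and $z$ gives the ellipsoid $E(1,z)$. The \emph{embedding function} of $\Omega$ is
\[
c(z)=c_\Omega(z)=\inf\{\lambda:E(1,z)\text{ embeds symplectically into }X_{\lambda\Omega}\},\quad z>0.
\]
It is nondecreasing and $c(z)/z$ is nonincreasing, so it is continuous. We say that $\Omega$ has an \emph{infinite staircase} if $c$ has infinitely many nonsmooth points in $[1,\infty)$. A \emph{peak} is a point $z_0$ near which $c(z)=c(z_0)\min(z/z_0,1)$. If $\Omega$ is a Delzant polygon, the corresponding closed toric manifold has the same embedding function \cite[Theorem 1.4]{CHMP}.

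The \emph{weight expansion} $\omega=(\omega_0;\omega_1,\omega_2,\dots)$ of $\Omega$ is obtained as follows. Start with the smallest triangle $\{x,y\ge0,\ x+y\le\omega_0\}$ containing $\Omega$. At a corner with primitive outer normals $n$ and $n'$, cut along the supporting line of $\Omega$ with normal $n+n'$. This removes a standard triangle, whose size is a weight. Continue so that every corner is eventually treated, and discard the weights that are zero. The polygon $\Omega_n$ left after $n$ cuts has weight expansion $\omega^{(n)}=(\omega_0;\omega_1,\dots,\omega_n)$. These polygons decrease to $\Omega$, so $c_\Omega=\sup_nc_{\Omega_n}$. We set
\[
V=\omega_0^2-\sum_{i\ge1}\omega_i^2,\qquad P=3\omega_0-\sum_{i\ge1}\omega_i,\qquad\vol(z)=\sqrt{z/V}.
\]
Thus $V$ is twice the area of $\Omega$, $P$ is its affine perimeter, and $c\ge\vol$.

We identify a vector $(d;m_1,\dots,m_N)$ with the class $dL-\sum m_iE_i$ on an $N$-fold iterated blowup of $\CP^2$, where the $E_i$ are the total transforms of the exceptional curves. We write $c_1=(3;1,\dots,1)$. Call an integral class $G$ \emph{admissible} if
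\[
G\cdot L\ge0\quad\text{and}\quad G^2+c_1\cdot G\ge0.
\]
For rational $x/y>0$, let $w(x,y)$ be the list of sides of the squares into which the Euclidean algorithm cuts an $x\times y$ rectangle.

The next statement combines the reduction to ball packings in \cite[Theorem 2.1]{CG} (see also \cite[Theorem 1.2.1]{CMM}) with the packing criterion of \cite[Theorem 2]{H} and \cite[Proposition 3.2]{Mc}.

\begin{thm}\label{thm:criterion}
Let $z>0$ be rational and let $\lambda>0$. Then $\lambda\ge c_\Omega(z)$ if and only if, for every $n$, the class $(\lambda\omega^{(n)},w(z,1))$ has nonnegative product with every admissible class.
\end{thm}

The criterion is usually stated for classes $G$ with nonnegative entries. Allowing negative entries, or appending weights equal to zero, does not change it. By Riemann--Roch, an admissible class is effective on every iterated blowup of $\CP^2$. Hence a class satisfies the criterion whenever it is nef on one such surface.

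If $P^2\ge4V$, we define $a\ge b>0$ and $a_0$ by
\begin{equation}\label{eq:ab}
a+b=P,\qquad ab=V,\qquad a_0=a/b.
\end{equation}
Then $\vol(a_0)=(1+a_0)/P=1/b$. We have $(1+z)/P\le\vol(z)$ for $1\le z\le a_0$, and the opposite inequality for $z\ge a_0$. The point $a_0$ is \emph{unobstructed} if $c(a_0)=1/b$. Part (1) below is \cite[Theorem 1.13]{CHMP} and \cite[Theorem 1.2.2]{CMM}, and part (2) is \cite[Corollary 1.2.7]{CMM}.

\begin{thm}\label{thm:acc}
Let $\Omega$ be a region.
\begin{enumerate}
\item If $\Omega$ has an infinite staircase, then $P^2\ge4V$, the nonsmooth points in $[1,\infty)$ converge to $a_0$, and $a_0$ is unobstructed.
\item If $P^2>4V$, then $c(z)>\vol(z)$ for every irrational $z\in(1,a_0)$.
\end{enumerate}
\end{thm}

We also need to realize prescribed weights. Call a polygon \emph{regular} if it has weight expansion $(\omega_0;\omega_1,\dots,\omega_m)$ and $m+3$ sides. Such a polygon is Delzant, and it defines a toric form on the $m$-fold blowup of $\CP^2$.

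\begin{lem}\label{lem:realize}
Let $\Omega'$ be a regular polygon, and let $t_1,t_2,\dots$ be a finite or infinite sequence of positive numbers such that $t_i>\sum_{j>i}t_j$ for all $i$. Suppose that every side of $\Omega'$ has affine length greater than $\sum t_i$. Then there is a region $\Omega$ whose weights are those of $\Omega'$ followed by the $t_i$. It can be chosen to be a regular polygon if the sequence is finite, and such that $\partial X_\Omega$ is of class $C^1$ if the sequence is infinite.
\end{lem}

\begin{proof}
Make successive cuts of sizes $t_1,t_2,\dots$ at corners other than the origin. The cut of size $t_i$ creates a side of length $t_i$ and shortens two sides by $t_i$. By hypothesis, every side keeps a positive length, even in the limit. The resulting region therefore has the required weights.

In the infinite case, cut only corners that are off the axes, in such an order that each of them is eventually cut. (If $\Omega'$ is a triangle, the first cut is an exception.) Every rational direction between the normals of the two sides adjacent to the axes is then normal to a side. At a corner of $\Omega$ off the axes, an open interval of directions would be normal to no side, so there is no such corner. The outer boundary of $\Omega$ is thus a convex $C^1$ curve, transverse to the rays from the origin. The gauge function of $\Omega$ is therefore $C^1$ away from the origin. Its pullback to $\mathbb C^2$ is homogeneous and has $\partial X_\Omega$ as a regular level set.
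\end{proof}

\section{Rigid patterns}\label{sec:patterns}

Fix a nodal cubic $D\subset\CP^2$. Identify its smooth part with the group $\mathbb C^*$, taking a flex as the identity, and choose multiplicatively independent points $x_1,x_2,\dots$ in this group. Let $X_n$ be the blowup of $\CP^2$ at $x_1,\dots,x_n$. Classes are identified with their pullbacks throughout.

A \emph{corner blowup} $Y$ of $X_n$ is obtained by blowing up the node of $D$ and then, repeatedly, nodes of the total transform. On $Y$, the class $c_1$ is represented by a cycle $D_0+D_1+\dots+D_\ell$, where $D_0$ is the proper transform of $D$. We call this curve \emph{the cycle}.

Give the two branches of $D$ at the node the \emph{labels} $\rho_0=(0,1)$ and $\rho_{\ell+1}=(1,0)$. When the intersection of two branches is blown up, label the new curve by the sum of their labels. We number the curves so that the labels $\rho_i=(p_i,q_i)$ of $D_i$ have increasing ratios $p_i/q_i$. Then
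\[
p_{i+1}q_i-p_iq_{i+1}=1,\qquad\rho_{i-1}+\rho_{i+1}=-(D_i^2)\rho_i,\qquad1\le i\le\ell.
\]
Every primitive vector $\rho$ with positive entries occurs as a label. There is a smallest corner blowup $Y_\rho$ on which it occurs, and on $Y_\rho$ the curve $D_\rho$ with this label has square $-1$. Unless we say otherwise, $Y$ is taken large enough to carry all the labels under discussion.

Suppose that a function $\varphi$ on the quadrant is linear between consecutive labels and vanishes on the axes. We write $[\varphi]=\sum_{i=1}^\ell\varphi(\rho_i)D_i$. This notation is compatible with pullback. When $(x,y)$ is a positive multiple of a label, we set
\[
Z(x,y)=[\varphi_{x,y}],\quad\text{where}\quad\varphi_{x,y}(p,q)=\min(xq,yp).
\]
In particular $Z(0,1)=Z(1,0)=0$. The relations above give $Z(\rho_j)\cdot D_i=-\delta_{ij}$ for $1\le i,j\le\ell$. Using also $p_1=q_\ell=1$, we obtain
\begin{equation}\label{eq:Z}
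Z(x,y)\cdot[\varphi]=-\varphi(x,y),\qquad Z(x,y)\cdot D_0=x+y,\qquad x,y>0.
\end{equation}

The nonzero coefficients of $Z(x,y)$ in the basis of total transforms are the numbers $w(x,y)$. Indeed, the first exceptional curve corresponds to the function $\min(p,q)$. If $x\ge y$, subtracting $y\min(p,q)$ from $\varphi_{x,y}$ leaves $0$ for $p\le q$ and $\varphi_{x-y,y}(p-q,q)$ for $p\ge q$. This is one step of the Euclidean algorithm. The class in Theorem \ref{thm:criterion} is therefore $\lambda\omega^{(n)}-Z(z,1)$.

\begin{defn}
A \emph{pattern} on $X_n$ is a triple $\beta=(A;p,q)$, with $A\in\operatorname{Pic}X_n$ and $p,q\in\mathbb Z$, such that $c_1\cdot A=p+q$. Its \emph{center} is $p/q$. For two patterns we set
\[
\Sigma(\beta,\beta')=A\cdot A'-pq'.
\]
The pattern $\beta$ is \emph{rigid} if $(p,q)$ is a label and $C_\beta=A-Z(p,q)$ is the class of a smooth rational curve of square $-1$ that is not contained in the cycle. Two rigid patterns are \emph{disjoint} if their curves are.
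\end{defn}

By \eqref{eq:Z}, the curve of a rigid pattern meets the cycle exactly once. It does so at a smooth point of the cycle, on the component labeled $(p,q)$, which is $D_0$ if $pq=0$. Rigidity thus does not depend on the choice of $Y$. We also have
\begin{equation}\label{eq:CC}
C_\beta\cdot C_{\beta'}=A\cdot A'-\min(pq',p'q)=\max\{\Sigma(\beta,\beta'),\Sigma(\beta',\beta)\}.
\end{equation}
Hence $\Sigma(\beta,\beta)=-1$ for every rigid $\beta$. If $\beta$ and $\beta'$ are disjoint and $\beta$ has the smaller center, then
\begin{equation}\label{eq:disjoint}
\Sigma(\beta,\beta')=0,\qquad\Sigma(\beta',\beta)=-(p'q-pq').
\end{equation}

\begin{lem}\label{lem:negative}
Every irreducible curve on $Y$ meets the cycle. An irreducible curve of negative square is either a component of the cycle or the curve of a rigid pattern.
\end{lem}

\begin{proof}
All the curves contracted by $Y\to\CP^2$ meet the cycle. A curve that misses the cycle would therefore map to a plane curve meeting $D$ only at the points $x_i$. The intersection multiplicities would give a nontrivial relation $\prod x_i^{m_i}=1$, which is excluded.

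Now let $C$ be a negative curve that is not in the cycle. Then $c_1\cdot C\ge1$. By adjunction, $C$ is smooth and rational, with $C^2=-1$ and $c_1\cdot C=1$. It thus meets a single component of the cycle, say the one labeled $(p,q)$. The class $A=C+Z(p,q)$ is orthogonal to $D_1,\dots,D_\ell$, so it comes from $X_n$. Intersecting with $D_0$ gives $c_1\cdot A=p+q$.
\end{proof}

The first assertion also shows that the curve of a rigid pattern on $X_n$ cannot pass through $x_{n+1}$. The pattern therefore remains rigid on $X_{n+1}$.

Now fix a region $\Omega$ with weight expansion $\omega$. If there are only $m$ cuts, we consider only patterns on $X_m$. Otherwise we allow every $X_n$. For a pattern with $p,q>0$, write
\[
\mu_\beta(z)=\frac{\min(qz,p)}{\omega\cdot A},
\]
and let $R(z)$ be the supremum of $\mu_\beta(z)$ over the rigid patterns with $p,q>0$.

\begin{prop}\label{prop:bounds}
\begin{enumerate}
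\item If $p,q>0$, $A\cdot L\ge0$, and $\Sigma(\beta,\beta)=-1$, then $\omega\cdot A>0$ and $c\ge\mu_\beta$. In particular, $c\ge R$.
\item If $P>0$, then $c(z)\le\max\{R(z),\vol(z),(1+z)/P\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Like $c$, the function $R$ is nondecreasing and $R(z)/z$ is nonincreasing. By continuity, it suffices to consider rational $z$.

For (1), the class $G=A-Z(p,q)$ satisfies $G^2=-1$ and $c_1\cdot G=\gcd(p,q)$, so it is admissible. Theorem \ref{thm:criterion} gives $c(z)\,\omega\cdot A\ge\min(qz,p)$.

For (2), let $\lambda$ be the maximum on the right. We show that $u=\lambda\omega^{(n)}-Z(z,1)$ is nef on $Y$. Since $u^2\ge\lambda^2V-z\ge0$ and $u\cdot L>0$, the Hodge index theorem shows that $u$ is nonnegative on curves of nonnegative square. By \eqref{eq:Z}, we have $u\cdot D_i\ge0$ for $i\ge1$, and $u\cdot D_0\ge\lambda P-(1+z)\ge0$.

By Lemma \ref{lem:negative}, the remaining curves belong to rigid patterns, and $u\cdot C_\beta=\lambda\,\omega\cdot A-\min(qz,p)$. If $pq>0$, this is nonnegative because $\lambda\ge R(z)$. If $pq=0$, then $A$ is itself admissible, so $\omega\cdot A\ge0$ by Theorem \ref{thm:criterion}.
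\end{proof}

\begin{cor}\label{cor:local}
Suppose that $P>0$, and let $U$ be the open set where $c(z)>\max\{\vol(z),(1+z)/P\}$. Near each point of $U$, $c$ is the maximum of finitely many functions of the form $\min(qz,p)/T$. If $\omega$ is finite, these can be taken to be functions $\mu_\beta$ with $\beta$ rigid.
\end{cor}

\begin{proof}
On $U$ we have $c=R$. The Hodge index theorem gives $(\omega\cdot A)^2\ge V(pq-1)$, so $\mu_\beta\le\sqrt{pq/(pq-1)}\,\vol$ when $pq>1$. Only finitely many pairs $(p,q)$ can therefore contribute to $R$ near a point of $U$. For each of them, let $T$ be the infimum of $\omega\cdot A$ over the rigid patterns $(A;p,q)$. If $\omega$ is finite, this infimum is attained, because $A^2$ is fixed and $\omega^\perp$ is negative definite.
\end{proof}

\section{Overlays and regeneration}\label{sec:overlays}

We come to the basic construction. Two disjoint rigid patterns play the role of two consecutive honeycombs in the sequences of \cite[Theorem 6.2]{BL}, which accounts for the minus sign below.

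\begin{thm}\label{thm:overlay}
Let $\beta=(A;p,q)$ and $\beta'=(A';p',q')$ be disjoint rigid patterns, and suppose that $\sigma=|p'q-pq'|>0$. Write
\[
\beta''=\sigma\beta'-\beta=(A'';p'',q''),
\]
and suppose that $p'',q''>0$. Then $\beta''$ is rigid and disjoint from $\beta'$, and $p''q'-p'q''=p'q-pq'$.
\end{thm}

\begin{proof}
The last identity is immediate. After exchanging the branches of $D$ if necessary, we may assume that $\sigma=p'q-pq'$. The vectors $\rho=(p,q)$, $\rho'=(p',q')$, $\rho''=(p'',q'')$ then have increasing ratios. The vector $-\rho''$ is the image of $\rho$ under an integral shear along $\rho'$, so $\rho''$ is primitive. Put $C=C_\beta$, $C'=C_{\beta'}$, and
\[
F=C+\bigl(A''-Z(\rho'')\bigr)=\sigma A'-Z(\rho)-Z(\rho'').
\]

We first show that $F$ is the fiber class of a ruling. We have
\[
F=\sigma C'+[\varphi],\quad\text{where}\quad\varphi=\varphi_{\rho+\rho''}-\varphi_\rho-\varphi_{\rho''}.
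\]
The function $\varphi$ is nonnegative, and it vanishes except strictly between $\rho$ and $\rho''$. Thus $F$ is effective, and its components are $C'$ and curves $D_i$ with labels strictly between $\rho$ and $\rho''$. For these curves $F\cdot D_i=0$, and
\[
F\cdot C'=\sigma(p'q'-1)-pq'-p'q''=-\sigma+p'q-pq'=0.
\]
Hence $F$ is nef and $F^2=0$. By \eqref{eq:Z}, $F$ has product $1$ with the two components of the cycle labeled $\rho$ and $\rho''$, and product $0$ with the others. In particular $c_1\cdot F=2$. On a rational surface, a nef class with $F^2=0$ and $c_1\cdot F=2$ is the fiber class of a morphism to $\CP^1$ with general fiber $\CP^1$. The two components just mentioned are sections of this ruling.

Since $F\cdot C=\sigma C'\cdot C+\varphi(\rho)=0$, the curve $C$ lies in a reducible fiber $\Phi$. We claim that $\Phi$ contains no component of the cycle. Removing the two sections from the cycle leaves at most two chains. Each chain lies in a fiber and joins the two sections. If $\Phi$ contained such a chain, it would meet the section labeled $\rho$ at a node of the cycle. It also meets this section at a point of $C$, which is not a node. A fiber meets a section only once, so the claim follows.

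By Lemma \ref{lem:negative}, every component of $\Phi$ is now a smooth rational curve of square $-1$ whose product with $c_1$ is $1$. As $c_1\cdot F=2$, we get $\Phi=C+C''$ for one such curve $C''$. Its class is $A''-Z(\rho'')$, so $\beta''$ is rigid. Finally, $C''\cdot C'=(F-C)\cdot C'=0$.
\end{proof}

\begin{example}\label{ex:fib}
The two tangent lines to $D$ at the node give rigid patterns $(L;1,2)$ and $(L;2,1)$. They are disjoint by \eqref{eq:CC}, and $\sigma=3$. Repeated use of the theorem yields
\[
(2L;5,1),\quad(5L;13,2),\quad(13L;34,5),\quad\dots
\]
These are the curves of \cite{O}, and they give the steps of the staircase in \cite{MS}.
\end{example}

The pattern $\gamma_n=(E_n;0,1)$ is rigid. By \eqref{eq:CC}, it is disjoint from every rigid pattern $(A;p,q)$ on $X_{n-1}$, and for this pair $\sigma=p$. We obtain the following counterpart of \cite[Proposition 4.4]{BL}.

\begin{cor}\label{cor:square}
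If $\beta=(A;p,q)$ is rigid on $X_{n-1}$ and $pq>1$, then
\[
p\beta-\gamma_n=(pA-E_n;\,p^2,\,pq-1)
\]
is rigid on $X_n$ and disjoint from $\beta$.
\end{cor}

Repeating the overlay on a fixed surface produces unobstructed points.

\begin{prop}\label{prop:regen}
Let $\nu_0=(A_0;p_0,q_0)$ and $\nu_1=(A_1;p_1,q_1)$ be disjoint rigid patterns on $X_n$ such that $0<p_0\le p_1$, $0<q_0\le q_1$, and $\sigma=|p_1q_0-p_0q_1|\ge3$. Let $\eta\in(0,1)$ satisfy $\eta+\eta^{-1}=\sigma$, and let $v=(\omega;a,b)$ be a positive multiple of $\nu_1-\eta\nu_0$. Suppose that $a\ge b$ and that $\omega$ is the weight expansion of a region. Then $a_0=a/b$, and this point is irrational and unobstructed.
\end{prop}

\begin{proof}
Define $\nu_{k+1}=\sigma\nu_k-\nu_{k-1}$ and write $\nu_k=(A_k;p_k,q_k)$. The sequences $p_k$ and $q_k$ increase, so every $\nu_k$ is rigid by Theorem \ref{thm:overlay}. The vectors $\eta^k\nu_k$ converge to a positive multiple of $v$. Passing to the limit in $c_1\cdot A_k=p_k+q_k$ and $A_k^2=p_kq_k-1$, we obtain \eqref{eq:ab}. The ratio $a/b$ is irrational because $\eta$ is irrational and $\sigma\ne0$.

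Let $(A;p,q)$ be rigid with $p,q>0$. Its curve differs from that of $\nu_k$ for large $k$, so $A\cdot A_k\ge\min(pq_k,qp_k)$ by \eqref{eq:CC}. In the limit, $\omega\cdot A\ge\min(pb,qa)$. Thus $R(a_0)\le1/b$, and Proposition \ref{prop:bounds}(2) gives $c(a_0)=1/b$.
\end{proof}

\section{Staircases of infinite type}\label{sec:infinite}

A perfect class is known to produce a peak for suitable nearby targets; see \cite{MS,BHM}. We need a version of this fact that tolerates infinitely many additional weights.

\begin{prop}\label{prop:peak}
Let $\beta=(A;p,q)$ be rigid on $X_n$, with $N=pq>1$. Suppose that $\Omega$ has weight expansion $A-\sum_{i>n}t_iE_i$, where $t=\sum t_i<1-1/N$. Then
\[
c_\Omega(z)=\frac{\min(qz,p)}{N-1}
\]
for all $z$ near $p/q$.
\end{prop}

\begin{proof}
The right-hand side is $\mu_\beta(z)$, so it is a lower bound for $c_\Omega$. For the upper bound, let $z$ be rational and put $(x,y)=(z,1)/\mu_\beta(z)$. Then $\min(qx,py)=N-1$, and $(x,y)$ tends to $(1-1/N)(p,q)$ as $z\to p/q$. Write $C=C_\beta$ and $u=A-Z(x,y)$. We have $u\cdot C=0$ and $u\cdot D_i\ge0$ for $i\ge1$.

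Let $\rho=(p,q)$. On $Y_\rho$, the curves $C$ and $D_\rho$ have square $-1$ and meet once, so their sum is a fiber of a ruling. Its pullback to $Y$ is $F=C+[\tau]$. Here $\tau$ is the piecewise linear function equal to $1$ at $\rho$ and to $0$ at the other labels of $Y_\rho$; it does not depend on $z$. By \eqref{eq:Z}, $u\cdot F=\tau(x,y)$. Put $s=\max(x/p,y/q)$. Both $\tau(x,y)$ and $N(1-s)$ tend to $1-1/N$ as $z\to p/q$. For $z$ near $p/q$, we therefore have
\[
u\cdot F>t\quad\text{and}\quad N(1-s)>t.
\]
Since $\varphi_{x,y}\le s\varphi_\rho$ and $\varphi_\rho\ge N\tau$, the divisor
\[
u-t'F=(1-t')C+[\varphi_\rho-\varphi_{x,y}-t'\tau]
\]
is effective whenever $0\le t'\le t$.

Fix $n'>n$ and let $t'=t_{n+1}+\dots+t_{n'}$. Blow up $n'-n$ points of $Y$ that lie on distinct smooth fibers and off the cycle, and call the exceptional curves $E_{n+1},\dots,E_{n'}$. On the new surface,
\[
u'=u-\sum_{i=n+1}^{n'}t_iE_i=(u-t'F)+\sum_{i=n+1}^{n'}t_i(F-E_i)
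\]
is effective. Its components are among $C$, $D_1,\dots,D_\ell$, and the irreducible curves $F-E_i$. The class $u'$ is nonnegative on each of these, so it is nef. As $n'$ is arbitrary, Theorem \ref{thm:criterion} gives $c_\Omega(z)\le\mu_\beta(z)$. The inequality extends to irrational $z$ by continuity.
\end{proof}

We can now answer question (a).

\begin{thm}\label{thm:infinite}
Let $(A_0;p_0,q_0)$ be a rigid pattern on $X_m$ with $p_0\ge3$ and $p_0>q_0>0$. Every region with weight expansion
\[
\omega=A_0-\sum_{j\ge1}p_0^{\,1-2^j}E_{m+j}
\]
has an infinite staircase. More precisely, its embedding function has a peak at each of the points $z_0<z_1<\cdots$ defined by
\[
\frac1{z_n}=\frac{q_0}{p_0}-\sum_{j=1}^np_0^{-2^j}.
\]
\end{thm}

\begin{proof}
Starting with $\beta_0=(A_0;p_0,q_0)$, define
\begin{equation}\label{eq:tower}
\beta_n=(A_n;p_n,q_n)=p_{n-1}\beta_{n-1}-\gamma_{m+n}.
\end{equation}
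These patterns are rigid by Corollary \ref{cor:square}. By induction, $p_n=p_0^{2^n}$, $p_n/q_n=z_n$, and
\[
\frac{A_n}{p_n}=\frac{A_0}{p_0}-\sum_{j=1}^n\frac{E_{m+j}}{p_j}.
\]
It follows that
\[
\frac{p_n}{p_0}\,\omega=A_n-\sum_{j>n}\frac{p_n}{p_j}E_{m+j}.
\]
The coefficients in the last sum are distinct negative powers of $p_n$. Their total is less than $1/(p_n-1)\le1/2$, and hence less than $1-1/(p_nq_n)$. Proposition \ref{prop:peak} applies to the region dilated by $p_n/p_0$ and gives a peak at $z_n$. Dilation only multiplies the embedding function by a constant.
\end{proof}

\begin{example}\label{ex:main}
Take the pattern $(2L;5,1)$ of Example \ref{ex:fib}. Then
\[
\omega=(2;5^{-1},5^{-3},5^{-7},5^{-15},\dots).
\]
By Lemma \ref{lem:realize}, applied to the triangle of size $2$, this is the weight expansion of a convex toric domain with $C^1$ boundary. The domain has an infinite staircase, with peaks at
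\[
5,\quad\frac{25}4,\quad\frac{625}{99},\quad\frac{390625}{61874},\quad\dots
\]
and values $c(z_n)=z_{n+1}/5$. The peaks converge to $1/\theta$, where $\theta=\frac15-\sum_{j\ge1}5^{-2^j}$. A direct computation gives $V=25\theta$ and $P=5+5\theta$, in agreement with Theorem \ref{thm:acc}(1). The region has infinitely many sides, so no integral affine change of coordinates makes its weight expansion finite.
\end{example}

\section{Unobstructed accumulation points}\label{sec:acc}

We turn to question (b), beginning with the counterexamples. The idea is to regenerate a pair of patterns that lies between two other rigid patterns. The outer two then determine $c$ on both sides of $a_0$.

\begin{thm}\label{thm:counter}
For every $n\ge2$, there is a regular polygon with $n+3$ sides for which $a_0$ is irrational and unobstructed, but which has no infinite staircase.
\end{thm}

\begin{proof}
Let $\beta_j$ be the patterns \eqref{eq:tower} obtained from $\beta_0=(2L;5,1)$, with centers $z_j$, and put $r=p_{n-2}\ge5$. Theorem \ref{thm:overlay}, applied to $\beta_{n-2}$ and $\beta_{n-1}$, shows that
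\[
\delta=r\beta_{n-1}-\beta_{n-2}
\]
is rigid on $X_{n-1}$ and disjoint from $\beta_{n-1}$. Its label is $(r^3-r,\,rq_{n-1}-q_{n-2})$. By \eqref{eq:disjoint},
\begin{equation}\label{eq:four}
\begin{aligned}
\Sigma(\beta_{n-1},\delta)&=0,&\qquad\Sigma(\delta,\beta_{n-1})&=-r,\\
\Sigma(\beta_{n-1},\beta_n)&=0,&\Sigma(\beta_n,\beta_{n-1})&=-r^2.
\end{aligned}
\end{equation}
Since $\beta_n=r^2\beta_{n-1}-\gamma_n$, we get
\[
\Sigma(\beta_n,\delta)=0,\qquad\Sigma(\delta,\beta_n)=-r^3+(r^3-r)=-r.
\]
Thus $\delta$ and $\beta_n$ are disjoint, with $\sigma=r$. Both entries of the label $(r^4,\,r^2q_{n-1}-1)$ of $\beta_n$ exceed those of $\delta$.

Let $\eta+\eta^{-1}=r$ with $0<\eta<1$, so that $\eta<1/4$, and put
\[
v=(\omega;a,b)=\eta(\beta_n-\eta\delta)=(r^2+\eta^2)\beta_{n-2}-r\gamma_{n-1}-\eta\gamma_n.
\]
The $n+1$ entries of $\omega$ are positive, and each is at least five times the next. By Lemma \ref{lem:realize}, $\omega$ is the weight expansion of a regular polygon with $n+3$ sides.

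We next locate $a/b$. From \eqref{eq:four} we have $\Sigma(\beta_{n-1},v)=0>\Sigma(v,\beta_{n-1})$. This says that
\[
\omega\cdot A_{n-1}=p_{n-1}b<q_{n-1}a,
\]
so $a/b>z_{n-1}$. On the other hand,
\[
\frac ba=\frac1{z_{n-2}}-\frac{r+\eta}{r(r^2+\eta^2)}>\frac1{z_{n-1}}-\frac\eta{r^3}>\frac15-\frac1{24}-\frac1{500}>\frac2{13}.
\]
Proposition \ref{prop:regen} now shows that $a_0=a/b$ is irrational and unobstructed, and $z_{n-1}<a_0<13/2$.

Let $B=(5L;13,2)$. We have $\Sigma(\beta_0,B)=0$ and $\Sigma(\gamma_j,B)=0$ for all $j$. Hence $\Sigma(v,B)=0$, that is, $\omega\cdot5L=2a$. Proposition \ref{prop:bounds}(1) and the monotonicity of $c(z)$ and $c(z)/z$ give
\begin{align*}
1/b=\mu_{\beta_{n-1}}(z)&\le c(z)\le c(a_0)=1/b,&&z_{n-1}\le z\le a_0,\\
z/a=\mu_B(z)&\le c(z)\le zc(a_0)/a_0=z/a,&&a_0\le z\le13/2.
\end{align*}
Thus $a_0$ is an isolated nonsmooth point. By Theorem \ref{thm:acc}(1), there is no infinite staircase.
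\end{proof}

\begin{example}
For $n=2$ we have $\eta=(5-\sqrt{21})/2$. The target is the two-point blowup of $\CP^2$ with
\[
\omega=(48+10\eta;\,5,\,\eta),\qquad a_0=\frac{120+25\eta}{19+4\eta}\approx6.3130.
\]
On the interval $[25/4,13/2]$, its embedding function is
\[
c(z)=\max\Bigl\{\frac1{19+4\eta},\ \frac z{120+25\eta}\Bigr\}.
\]
\end{example}

The horizontal segment to the left of $a_0$ must be present in every counterexample. The following result holds for finite and infinite weight expansions alike.

\begin{thm}\label{thm:left}
Suppose that $P^2>4V$ and that $a_0$ is unobstructed. Then either $c$ is constant on some interval $[a_0-\varepsilon,a_0]$, or $c$ has infinitely many peaks converging to $a_0$ from below.
\end{thm}

\begin{proof}
Suppose that an interval $I=(a_0-\varepsilon,a_0)\subset(1,a_0)$ contains no peak. A point of $I$ belongs to the set $U$ of Corollary \ref{cor:local} exactly when $c>\vol$ there. Near such a point, the graph of $c$ consists of finitely many pieces, and on each piece $c$ is constant or proportional to $z$.

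Assume that $c$ is proportional to $z$ on some subinterval of $I\cap U$. Extend this subinterval as far to the right as possible within $\overline I$, to an endpoint $z'$. The ratio $c/\vol$ increases along it, so $c(z')>\vol(z')$. Hence $z'\ne a_0$ and $z'\in U$. But then $z'$ is a peak, which is impossible. Therefore $c$ is locally constant on $I\cap U$.

By Theorem \ref{thm:acc}(2), every irrational $z\in I$ lies in $U$. As we move to the left from such a point, the inequality $c>\vol$ persists as long as $c$ stays constant. Thus $c$ is constant on $[a_0-\varepsilon,z]$. Now let $z$ tend to $a_0$.
\end{proof}

It is asked in \cite[Section 1.4]{CMM} whether every infinite staircase contains infinitely many peaks. The theorem shows that this is so for \emph{ascending} staircases, those with infinitely many nonsmooth points in $(1,a_0)$. It also shows that the domains of Section \ref{sec:infinite} are plentiful.

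\begin{cor}\label{cor:dense}
Let $\Omega'$ be a regular polygon with an ascending staircase, for instance the triangle of a ball. Then $\Omega'$ is a Hausdorff limit of regions $\Omega$ with an infinite weight expansion and an infinite staircase, such that $\partial X_\Omega$ is of class $C^1$.
\end{cor}

\begin{proof}
By Theorems \ref{thm:acc}(1) and \ref{thm:left}, $c_{\Omega'}$ has infinitely many peaks in $(1,a_0)$. A peak lies strictly above the graph of $\vol$. By Corollary \ref{cor:local}, these peaks are the centers of rigid patterns $(A_k;p_k,q_k)$ whose functions $\mu$ attain $c_{\Omega'}$ there. Putting $T_k=\omega\cdot A_k$, we obtain
\[
VA_k^2\le T_k^2<Vp_kq_k=V(A_k^2+1).
\]
Hence $T_k\to\infty$, and the component of $A_k$ in $\omega^\perp$ stays bounded. Therefore $(V/T_k)A_k\to\omega$.

The side lengths of a regular polygon are linear functions of its weights. For large $k$, the class $A_k$ is thus the weight expansion of a regular polygon with the same normals as $\Omega'$ and with all sides longer than $1$. Apply Lemma \ref{lem:realize} and Theorem \ref{thm:infinite} to this polygon, and rescale the result by $V/T_k$.
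\end{proof}

It remains to consider $S^2\times S^2$ or, equivalently, rectangles. Say that a rigid pattern $(A;p,q)$ is \emph{tight} if $\omega\cdot A=\min(pb,qa)$.

\begin{lem}\label{lem:tight}
Suppose that $\omega$ is finite and that $a_0$ is irrational and unobstructed. Then two tight patterns with distinct curves are disjoint.
\end{lem}

\begin{proof}
Suppose that the two curves $C$ and $C'$ meet on $Y$. The vector $(a,b)$ lies strictly between two consecutive labels of $Y$. Blow up the corresponding node, and let $[\tau]$ be the new curve, so that $\tau(a,b)>0$. The class $G=C+C'-[\tau]$ satisfies $G^2\ge-1$ and $c_1\cdot G=1$, so it is admissible. As $z\to a_0$ through rational values, tightness gives
\[
\bigl(c(z)\omega-Z(z,1)\bigr)\cdot G\longrightarrow-\tau(a_0,1)<0.
\]
This contradicts Theorem \ref{thm:criterion}.
\end{proof}

\begin{thm}\label{thm:polydisk}
If $\Omega$ is a rectangle for which $a_0$ is irrational and unobstructed, then $\Omega$ has an infinite staircase.
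\end{thm}

\begin{proof}
Let the sides be $\alpha_1$ and $\alpha_2$, so that $\omega=(\alpha_1+\alpha_2;\alpha_1,\alpha_2)$, and put $v=(\omega;a,b)$. The class $K=L-E_1-E_2$ gives a tight rigid pattern $(K;0,1)$. Let $\Lambda$ be the lattice of patterns on $X_2$ whose class is orthogonal to $K$.

Suppose that there is no infinite staircase. By Theorem \ref{thm:left} and Corollary \ref{cor:local}, there is a rigid pattern $B=(A;p,q)$ with $0<p/q<a_0$ and $\omega\cdot A=pb$. In other words, $B$ is tight and $\Sigma(B,v)=0$. Lemma \ref{lem:tight} shows that $B\in\Lambda$. Thus $A=(m_1+m_2;m_1,m_2)$, where
\[
2m_1m_2=pq-1,\qquad2(m_1+m_2)=p+q.
\]
If $p=q=1$, one side of $\Omega$ would be $b$. The other would be $a/2$, because $V=ab$, and this contradicts $P=a+b$. Hence $pq>1$. We study the rank two lattice
\[
M=\{\nu\in\Lambda:\Sigma(B,\nu)=0\},
\]
whose real span contains $v$.

\emph{Step 1: a basis of $M$.} Let $\rho=(p,q)$, and consider the ruling of $Y_\rho$ with fiber $F=C_B+D_\rho$. The cycle has $\ell+1\ge3$ components, and two of them are sections. The space $F^\perp$ has dimension $\ell+2$ and is spanned by components of fibers. The other $\ell-1$ components of the cycle, together with $C_B$ and $K$, span a subspace of dimension at most $\ell+1$ that contains $F$. Choose a fiber component $C$ outside this subspace.

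By Lemma \ref{lem:negative}, $C$ is the curve of a rigid pattern $\tilde\beta$. It does not lie in the fiber $C_B+D_\rho$, so it is disjoint from $C_B$. It is also disjoint from $K$, since otherwise $C+K$ would be an entire fiber. Thus $\tilde\beta\in\Lambda$, and $\Sigma(B,\tilde\beta)\Sigma(\tilde\beta,B)=0$ by \eqref{eq:CC}. It follows that
\[
\beta=\tilde\beta+\Sigma(B,\tilde\beta)B
\]
belongs to $M$ and satisfies $\Sigma(\beta,\beta)=-1$.

Since $B$ and $\beta$ have self-pairing $-1$, they extend to a basis $B,\beta,\beta'$ of $\Lambda$ with $\beta'\in M$ and $\Sigma(\beta,\beta')=0$. Choose the sign of $\beta'$ so that $\sigma=\Sigma(\beta',\beta)\ge0$. A second basis of $\Lambda$ is
\[
(L-E_1;1,1),\qquad(L-E_2;1,1),\qquad\kappa=(0;1,-1).
\]
In the second basis the matrix of $\Sigma$ has determinant $-1$, and in the first it is triangular. Hence $\Sigma(\beta',\beta')=-1$. Consider also the map $\Lambda\to\mathbb Z^3$ that sends $\nu$ to $\Sigma(B,\nu)$ followed by the last two coordinates of $\nu$. Its determinant is $\pm\sigma$ in the first basis and $\pm2(m_1-m_2)$ in the second. Therefore $\sigma$ is even and
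\[
\sigma^2=4(m_1-m_2)^2=p^2-6pq+q^2+8.
\]

\emph{Step 2: the position of $v$.} Write $v=x\beta+y\beta'$. The equation $\Sigma(v,v)=0$ reads $x^2+y^2=\sigma xy$. Since $a_0$ is irrational, so is $\xi=x/y$. This forces $\sigma\ge3$, and hence $\sigma\ge4$. After changing the signs of both $\beta$ and $\beta'$ if necessary, we have $x,y>0$. Evaluation at $\beta$ and $\beta'$ shows that
\begin{equation}\label{eq:ratio}
\Sigma(\nu,v)=-\xi^2\,\Sigma(v,\nu),\qquad\nu\in M.
\end{equation}
For $\nu=\kappa+pB\in M$, this becomes
\[
\xi^{-2}=p^2-(pq-1)a_0.
\]
Consequently $a_0<p^2/(pq-1)\le p/q+2$. Also $\xi^{-2}<p/q$, because $a_0>p/q$.

We claim that $\sigma^2-3\ge p/q+2$. If $p\le11q$, this follows from $\sigma\ge4$. If $p>11q$, it follows from $\sigma^2-3>5p+5$. Since $\xi^2+\xi^{-2}=\sigma^2-2$, the larger of $\xi^2$ and $\xi^{-2}$ exceeds $\sigma^2-3$. It cannot be $\xi^{-2}$, and we conclude that $\xi^2>a_0$.

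\emph{Step 3: regeneration.} Define $r_0=0$, $r_1=1$, $r_{k+1}=\sigma r_k-r_{k-1}$, and
\[
\nu_k=(A_k;p_k,q_k)=r_{k+1}\beta+r_k\beta'.
\]
Then $\Sigma(\nu_k,\nu_k)=-1$ and $\nu_k/r_k\to v/y$. In particular, $z_k=p_k/q_k$ tends to $a_0$, and Proposition \ref{prop:bounds}(1) applies to $\nu_k$ for large $k$. The number $s_k=\Sigma(v,\nu_k)=y(r_{k+1}/\xi-r_k)$ is positive, because $r_{k+1}-\xi r_k=\xi^{-k}$. By \eqref{eq:ratio},
\[
\omega\cdot A_k=q_ka+s_k=p_kb-\xi^2s_k.
\]
For large $k$, this shows that $z_k>a_0$ and
\[
Pp_kq_k-(p_k+q_k)\,\omega\cdot A_k=s_k(\xi^2q_k-p_k)>0.
\]
Therefore $c(z_k)\ge p_k/(\omega\cdot A_k)>(1+z_k)/P$, so $z_k\in U$.

Choose $I=(a_0,a_0+\varepsilon)$ free of nonsmooth points. On the component of $I\cap U$ that contains $z_k$, the function $c$ is constant or proportional to $z$. If it were constant, the component would extend to $a_0$ and give $c(a_0)>(1+a_0)/P$, which is false. So $c$ is proportional to $z$ there, and the component extends to the right end of $I$. Letting $k\to\infty$, we find that $I\subset U$ and $c(z)=z/a$ on $I$.

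By Corollary \ref{cor:local}, there is then a tight pattern $B'=(A';p',q')$ with $p'/q'>a_0$ and $\Sigma(v,B')=0$. Lemma \ref{lem:tight} and \eqref{eq:disjoint} show that $B'\in M$. By \eqref{eq:ratio} we also have $\Sigma(B',v)=0$. Hence $p'b=q'a$, which contradicts the irrationality of $a_0$.
\end{proof}

\begin{cor}\label{cor:b}
A closed toric symplectic four-manifold with $b_2\le2$ has an infinite staircase whenever $a_0$ is irrational and unobstructed. For each value $b_2\ge3$ there is a closed toric symplectic four-manifold for which this implication fails.
\end{cor}

\begin{proof}
A toric manifold with $b_2\le2$ is symplectomorphic to a scaled $\CP^2$, a one-point blowup of it, or a product of two spheres. These cases are covered by \cite{MS}, \cite[Theorem 1.1.2]{MPW}, and Theorem \ref{thm:polydisk}, respectively. The second assertion is Theorem \ref{thm:counter}.
\end{proof}

\begin{rem}
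Three related questions are not decided here.
\begin{enumerate}
\item The regions we construct in answer to (a) have infinitely many sides of rational slope. A polygon with a side of irrational slope also has an infinite weight expansion, and we do not know whether it can have a staircase.
\item Theorem \ref{thm:left} concerns only the left side of $a_0$. On the right, Proposition \ref{prop:bounds} leaves room for steps below the line $(1+z)/P$ that do not come from rigid patterns.
\item We have studied whether the condition in \cite{MPW} is sufficient for a staircase. Whether $a_0$ must be irrational is a separate question \cite[Question 1.4.2]{CMM}.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{BL} H. Bercovici and W. S. Li, \emph{The enumeration of extreme rigid honeycombs}, arXiv:2004.05736.

\bibitem{BHM} M. Bertozzi, T. Holm, E. Maw, D. McDuff, G. Mwakyoma, A. R. Pires, and M. Weiler, \emph{Infinite staircases for Hirzebruch surfaces}, in Research Directions in Symplectic and Contact Geometry and Topology, Springer, 2021.

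\bibitem{CV} R. Casals and R. Vianna, \emph{Full ellipsoid embeddings and toric mutations}, Selecta Math. 28 (2022); arXiv:2004.13232.

\bibitem{CG} D. Cristofaro-Gardiner, \emph{Symplectic embeddings from concave toric domains into convex ones}, J. Differential Geom. 112 (2019), 199--232.

\bibitem{CHMP} D. Cristofaro-Gardiner, T. Holm, A. Mandini, and A. R. Pires, \emph{On infinite staircases in toric symplectic four-manifolds}, arXiv:2004.13062.

\bibitem{CMM} D. Cristofaro-Gardiner, N. Magill, and D. McDuff, \emph{Curvy points, the perimeter, and the complexity of convex toric domains}, arXiv:2506.23498.

\bibitem{E} J. D. Evans, \emph{Weighted Seshadri constants and ellipsoid embeddings}, arXiv:2605.27574.

\bibitem{GHK} M. Gross, P. Hacking, and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015), 137--175.

\bibitem{H} M. Hutchings, \emph{Recent progress on symplectic embedding problems in four dimensions}, Proc. Natl. Acad. Sci. USA 108 (2011), 8093--8099.

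\bibitem{M1} N. Magill, \emph{Quadrilateral mutations and symplectic embeddings}, arXiv:2606.12729.

\bibitem{M2} N. Magill, \emph{Full fillings at the accumulation point and triangular limits of almost toric diagrams}, arXiv:2611.10270.

\bibitem{MM} N. Magill and D. McDuff, \emph{Staircase symmetries in Hirzebruch surfaces}, Algebr. Geom. Topol. 23 (2023).

\bibitem{MMW} N. Magill, D. McDuff, and M. Weiler, \emph{Staircase patterns in Hirzebruch surfaces}, Comment. Math. Helv. 99 (2024).

\bibitem{MPW} N. Magill, A. R. Pires, and M. Weiler, \emph{A classification of infinite staircases for Hirzebruch surfaces}, arXiv:2308.08065.

\bibitem{Mc} D. McDuff, \emph{The Hofer conjecture on embedding symplectic ellipsoids}, J. Differential Geom. 88 (2011), 519--532.

\bibitem{MS} D. McDuff and F. Schlenk, \emph{The embedding capacity of 4-dimensional symplectic ellipsoids}, Ann. of Math. 175 (2012), 1191--1282.

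\bibitem{MSi} D. McDuff and K. Siegel, \emph{Singular algebraic curves and infinite symplectic staircases}, arXiv:2404.14702.

\bibitem{O} S. Yu. Orevkov, \emph{On rational cuspidal curves. I}, Math. Ann. 324 (2002), 657--673.

\bibitem{U} M. Usher, \emph{Infinite staircases in the symplectic embedding problem for four-dimensional ellipsoids into polydisks}, Algebr. Geom. Topol. 19 (2019), 1935--2022.

\end{thebibliography}
\end{document}
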